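\documentclass{llncs}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Planar Monotone Drawings On Optimal Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\begin{document}

\maketitle

\begin{abstract}
We determine the area requirements of planar monotone drawings of connected planar graphs. We prove that some $n$-vertex graphs require $\Omega(n^3)$ area, even among those with treewidth two or with maximum degree five; hence, the $O(n^3)$ bound of Hossain and Rahman is tight. We also prove that every $W\times H$ grid with $W,H\geq n$ and $WH\geq 16n^3$ is large enough for all these graphs; both conditions are necessary up to constant factors. Finally, we show that exponential area may be needed if the embedding is prescribed.
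\end{abstract}

\section{Introduction} \label{se:introduction}

A {\em grid drawing} of a graph maps its vertices to points with integer coordinates and its edges to straight-line segments. A basic question about any drawing convention is how large a grid it needs. The answer varies widely. Every $n$-vertex planar graph has a planar drawing on an $O(n)\times O(n)$ grid~\cite{fpp,schnyder}, which is optimal because of the nested-triangles graphs~\cite{dlt}. A strictly convex drawing of a cycle needs $\Omega(n^3)$ area~\cite{andrews,jarnik}. An upward planar drawing may need exponential area~\cite{dtt}.

The convention considered here was introduced by Angelini {\em et al.}~\cite{acdfp}. A geometric path $(p_1,\dots,p_k)$ is {\em monotone} if there is a linear function $f$ such that $f(p_1)<\dots<f(p_k)$. A drawing is {\em monotone} if every two vertices are joined by a monotone path; different pairs may use different functions. These drawings are motivated by experiments in which readers searching for a path tend to follow the edges that point towards the destination~\cite{heh}.

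Angelini {\em et al.}~\cite{acdfp} proved that trees and biconnected planar graphs have planar monotone drawings, and much of the later research has been about the size of the grid. An $O(n)\times O(n)$ grid is known to suffice for: (i) trees, for which it is also necessary, by a result of He and He~\cite{hh-trees} that improves on~\cite{acdfp,kssw}; (ii) connected outerplanar graphs~\cite{os}; and (iii) triconnected planar graphs~\cite{hh-tri}. For arbitrary connected planar graphs, Hossain and Rahman~\cite{hr} constructed planar monotone drawings on an $O(n)\times O(n^2)$ grid and left open whether a smaller grid suffices. To the best of our knowledge, their bound has not been improved, and no lower bound larger than $\Omega(n^2)$ was known.

In this paper we answer their question. Our results are the following.

\begin{itemize}
\item There are connected planar graphs with $n$ vertices whose planar monotone grid drawings all have $\Omega(n^3)$ area. Thus, the worst-case area is $\Theta(n^3)$. We give one family with treewidth two, in contrast with results (i) and (ii), and one with maximum degree five. An exponential lower bound was known for the more restrictive {\em strongly monotone} drawings~\cite{npr}, in which the direction of monotonicity is prescribed for each pair of vertices.
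\item Every connected planar graph with $n$ vertices has a planar monotone drawing on every $W\times H$ grid such that $W,H\geq n$ and $WH\geq 16n^3$. In particular, the longer side of the grid can be reduced from $O(n^2)$ to $O(n^{3/2})$. Together with the lower bound, this characterizes the sufficient grids up to constant factors.
\item If the embedding has to be preserved, then there are plane graphs that admit planar monotone drawings, but only with $2^{\Omega(n)}$ area. By comparison, polynomial area always suffices in this setting if two bends per edge are allowed~\cite{adkmrsw}.
\end{itemize}

\section{Definitions and Preliminaries} \label{se:preliminaries}

All our drawings are straight-line, and we identify vertices and edges with the points and segments representing them. A drawing is {\em planar} if its vertices are distinct points and no interior point of an edge belongs to another edge. A grid drawing is {\em on the $W\times H$ grid} if it fits in an axis-parallel rectangle with width $W$ and height $H$. Its {\em area} is the area of the smallest such rectangle; our lower bounds hold even for the area of the convex hull. Triangles are closed and non-degenerate, and $|\Delta|$ denotes the area of a triangle $\Delta$. A triangle whose corners have integer coordinates has area at least $1/2$.

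A vertex is {\em pendant} if it has degree one. Let $u$ be a pendant vertex with neighbor $v$. The {\em vector} of $u$ is $u-v$, and the {\em ray} of $u$ is the closed half-line that starts at $v$ and passes through $u$.

\begin{lemma} \label{le:rays}
In a monotone drawing of a graph with at least three vertices, let $u$ and $u'$ be pendant vertices with distinct neighbors. Then, their rays are disjoint and their vectors do not have the same direction.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the neighbors of $u$ and $u'$. A monotone path from $u$ to $u'$ yields a linear function $f$ with $f(u)<f(v)<f(v')<f(u')$. The ray of $u$ lies in the half-plane $f\leq f(v)$ and the ray of $u'$ lies in the half-plane $f\geq f(v')$. Further, $f(u-v)<0<f(u'-v')$.
\end{proof}

The {\em tilt} of a vector $(x,y)$ with $y>0$ is $x/y$. Two vertices of a rooted tree are {\em unrelated} if neither is an ancestor of the other. A drawing of an ordered rooted tree is {\em fanned} if every child is higher than its parent and the tilts of the edges strictly increase along the preorder of their upper end-points. Fanned drawings are a special case of the slope-disjoint drawings of~\cite{acdfp}; we include the short proof of the next lemma for completeness.

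\begin{lemma}[\cite{acdfp}] \label{le:fanned}
A fanned drawing is monotone and planar.
\end{lemma}

\begin{proof}
The path from a vertex to a descendant is monotone with respect to $y$. Let $u$ and $v$ be unrelated, with $u$ before $v$ in preorder, and let $z$ be their lowest common ancestor. Some number $\tau$ is larger than all the tilts on the path from $z$ to $u$ and smaller than all the tilts on the path from $z$ to $v$. Then, $x-\tau y$ increases along the path from $u$ to $v$. Any two edges of a tree lie on a common path, and a monotone path does not intersect itself, hence the drawing is planar.
\end{proof}

\section{Planar Graphs Requiring Cubic Area} \label{se:lower}

The lower bound rests on two facts. By Lemma~\ref{le:rays}, pendant edges need distinct directions, so on the grid most of them are long. In a sequence of nested triangles, a pendant edge that points outwards has to fit before the next triangle, so these lengths add up. We first make this precise in a lemma about lattice vectors. We then exhibit two families of graphs in which monotonicity forces many pendant edges to point outwards.

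Let $\Delta$ be a triangle with corners $a$, $b$, and $c$, and let $d=\alpha(b-a)+\beta(c-a)$ be a non-zero vector. We say that $d$ is {\em outward at $a$} if $2\alpha+\beta\leq 0$ or $\alpha+2\beta\leq 0$. This notion is invariant under affine maps. It holds in particular if $\alpha+\beta\leq 0$, that is, if moving from $a$ along $d$ does not bring us closer to the line through $b$ and $c$.

A {\em staircase} of length $k$ is a sequence $(\Delta_1,a_1,d_1),\dots,(\Delta_k,a_k,d_k)$ such that:
\begin{itemize}
\item $\Delta_i$ is a triangle, $a_i$ is one of its corners, and $d_i$ is an integer vector that is outward at $a_i$;
\item $\Delta_{i+1}$ contains $\Delta_i$ and the point $a_i+d_i$, for every $i<k$; and
\item no two of the vectors $d_i$ have the same direction.
\end{itemize}
The corners of the triangles are not required to be grid points. The count of directions in the next proof is in the spirit of the classical bounds for convex lattice polygons~\cite{andrews,jarnik}.

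\begin{lemma} \label{le:staircase}
In a staircase of length $k\geq 4$, we have $|\Delta_k|\geq \left(\frac{k-3}{44}\right)^3$.
\end{lemma}

\begin{proof}
For a triangle $\Delta$ and a vector $d$, let $w_\Delta(d)=\max_{p,q\in\Delta}\det(d,p-q)$. This quantity does not decrease when $\Delta$ is enlarged. The maximum is attained at two corners; hence, with $d=\alpha(b-a)+\beta(c-a)$ as above,
\begin{equation} \label{eq:width}
w_\Delta(d)=2|\Delta|\cdot\max\{|\alpha|,|\beta|,|\alpha+\beta|\}.
\end{equation}
It follows that $\{d: w_\Delta(d)\leq r\}$ is a convex hexagon, symmetric about the origin, with area $3r^2/(2|\Delta|)$.

First, we prove that, for every $i<k$,
\begin{equation} \label{eq:gain}
w_{\Delta_i}(d_i)\leq 4\,(|\Delta_{i+1}|-|\Delta_i|).
\end{equation}
Let $a=a_i$, and name the other corners $b$ and $c$ of $\Delta_i$ so that the coordinates of $d_i$ satisfy $\alpha\leq\beta$. Since $d_i$ is outward, we have $\alpha\leq\beta\leq-2\alpha$ and $\alpha<0$. Thus, $w_{\Delta_i}(d_i)\leq 4|\alpha||\Delta_i|$ by~(\ref{eq:width}). The triangle with corners $a$, $c$, and $a+d_i$ has area $|\alpha||\Delta_i|$ and lies in $\Delta_{i+1}$. The line through $a$ and $c$ separates it from $\Delta_i$. This gives~(\ref{eq:gain}).

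Second, we prove that $|\Delta_4|\geq 1/2$. Two vectors $d,d'$ among $d_1,d_2,d_3$ are not parallel, and each of them is the difference of two points of $\Delta_4$. Hence, by~(\ref{eq:width}), we have $1\leq|\det(d,d')|\leq w_{\Delta_4}(d)\leq 2|\Delta_4|$.

Third, we prove that, for every $A\geq 1/2$, at most $9A^{1/3}$ triangles of the staircase have area in $[A,2A)$. Let these be $\Delta_j,\dots,\Delta_{j+\ell}$. Since $9A^{1/3}>5$, we can assume that $\ell\geq 5$. By~(\ref{eq:gain}), the $\ell$ numbers $w_{\Delta_j}(d_j),\dots,w_{\Delta_j}(d_{j+\ell-1})$ sum to at most $4A$. Hence, at least $\ell/2$ of these vectors belong to the hexagon $K=\{d:w_{\Delta_j}(d)\leq 8A/\ell\}$, whose area is at most $96A/\ell^2$. These vectors span $\lambda\geq \ell/4>1$ distinct lines through the origin. Choose one vector on each line, add its opposite, and sort the resulting $2\lambda$ vectors by angle. Consecutive vectors form with the origin $2\lambda$ lattice triangles that lie in $K$ and have disjoint interiors. Therefore, $\ell/4\leq\lambda\leq 96A/\ell^2$. This gives $\ell^3\leq 384A$, and hence $\ell+1\leq 9A^{1/3}$.

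Summing over the values $A=\frac12,1,2,4,\dots$ that do not exceed $|\Delta_k|$, we obtain $k-3\leq 9|\Delta_k|^{1/3}/(1-2^{-1/3})\leq 44|\Delta_k|^{1/3}$.
\end{proof}

Our first graph $G_m$ consists of an edge $st$, of $m$ vertices $v_1,\dots,v_m$ adjacent to both $s$ and $t$, and of a pendant vertex $u_i$ adjacent to each $v_i$. It is planar, it has treewidth two, and it has $2m+2$ vertices.

\begin{lemma} \label{le:treewidth}
Every planar monotone grid drawing of $G_m$ contains a staircase of length at least $m/2-3$.
\end{lemma}

\begin{proof}
At least $m/2$ of the vertices $v_i$ lie on the same side of the line through $s$ and $t$. By planarity, the triangles $\Delta_i=(s,t,v_i)$ on this side are nested. Rename them so that $\Delta_1\subset\dots\subset\Delta_k$, where $k\geq m/2$. For $i<j$, vertex $v_i$ is in the interior of $\Delta_j$, and hence so is $u_i$. Write
$$d_i=u_i-v_i=\alpha_i(s-v_i)+\beta_i(t-v_i),$$
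and call $i$ {\em bad} if $\alpha_i+\beta_i>0$. By Lemma~\ref{le:rays}, the triples $(\Delta_i,v_i,d_i)$ whose index is not bad form a staircase. It remains to prove that at most three indices are bad.

Let $i<j$ be bad. Consider a path from $u_i$ to $u_j$ along which a linear function $f$ increases. The vertex after $v_i$ is $s$ or $t$, and so is the vertex before $v_j$. The path does not contain both $s$ and $t$, as otherwise $f$ would be smaller at $v_i\in\Delta_j$ than at all the corners of $\Delta_j$.

Suppose that the path is $(u_i,v_i,s,v_j,u_j)$. Since $v_i\in \Delta_j$ and $f(v_i)<f(s)<f(v_j)$, we have $f(t-s)<0$. Further,
\begin{align*}
0>f(d_i)&=(\alpha_i+\beta_i)f(s-v_i)+\beta_i f(t-s),\\
0<f(d_j)&=(\alpha_j+\beta_j)f(s-v_j)+\beta_j f(t-s).
\end{align*}
The first summand is positive in the first line and negative in the second one. Hence, $\beta_j<0<\beta_i$. Symmetrically, if the path passes through $t$, then $\alpha_j<0<\alpha_i$.

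Every bad index $i$ satisfies exactly one of the conditions $\alpha_i<0$, $\beta_i<0$, and $\alpha_i,\beta_i\geq 0$. We have just shown that no two bad indices satisfy the same condition, and the lemma follows.
\end{proof}

Our second graph $N_m$ is a nested-triangles graph with pendant vertices. It has $m\geq 2$ cycles $C_i=(a_i,b_i,c_i)$, the edges $a_ia_{i+1}$, $b_ib_{i+1}$, and $c_ic_{i+1}$ for every $i<m$, and one pendant vertex adjacent to each vertex of each cycle. It is planar, it has maximum degree at most five, and it has $6m$ vertices. Here all three pendant edges of a cycle might run almost along its sides. We deal with this case by cutting the triangles with a fixed line.

\begin{lemma} \label{le:degree}
Every planar monotone grid drawing of $N_m$ contains a staircase of length at least $(m-2)/6$. Further, its width and its height are at least $m-2$.
\end{lemma}

\begin{proof}
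Without its pendant vertices, $N_m$ is triconnected, so its embedding is unique up to a reflection and the choice of the outer face. For any such choice, at least half of the cycles $C_i$ are nested. Thus, the drawing contains triangles $\Delta_0,\dots,\Delta_k$, with $k\geq m/2-1$, each bounded by one of these cycles and lying in the interior of the next triangle. Both the width and the height grow by at least two from each triangle to the next one, which proves the second statement. The pendant vertices adjacent to the corners of $\Delta_i$ lie in $\Delta_{i+1}$, for every $i<k$.

Let $\rho$ be the ray of a pendant vertex adjacent to a corner of $\Delta_0$. Let $L$ be the line containing $\rho$, and let $H_1$ and $H_2$ be the closed half-planes bounded by $L$.

{\bf Claim 1.} For every $1\leq i\leq k$, there is a corner $a$ of $\Delta_i$ whose pendant neighbor $u$ satisfies one of the following conditions:
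\begin{itemize}
\item[(0)] $u-a$ is outward at $a$ for $\Delta_i$;
\item[(1)] $\Delta_i\cap H_1$ is a triangle with corner $a$, for which $u-a$ is outward at $a$, and $u\in H_1$;
\item[(2)] the same as (1), with $H_2$ in place of $H_1$.
\end{itemize}

Claim~1 implies the lemma. Namely, at least $k/3$ indices satisfy the same condition. For these indices, the triangles named in the condition are nested, and each pendant vertex $u$ lies in all the later triangles. By Lemma~\ref{le:rays}, we have a staircase.

We prove Claim~1. Ray $\rho$ starts in the interior of $\Delta_i$ and, by Lemma~\ref{le:rays}, contains no corner of $\Delta_i$. Choose affine coordinates in which the corners are $a=(-1,0)$, $b=(1,0)$, and $c=(0,-1)$, and in which $\rho$ leaves $\Delta_i$ upwards at a point $(p,0)$ with $|p|<1$. Let $\rho_a$ and $\rho_b$ be the rays of the pendant neighbors of $a$ and $b$. Assume that Condition~(0) fails at both $a$ and $b$.

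If $(x,y)=\alpha(b-a)+\beta(c-a)$, then $2\alpha+\beta=x$ and $\alpha+2\beta=(x-3y)/2$. Hence, $(x,y)$ fails to be outward at $a$ only if $x>0$ and $y<x/3$. The situation at $b$ is symmetric. Therefore, for some $\mu,\nu<1/3$,
$$\rho_a=\{(x,\mu(1+x)):x\geq-1\}\quad\mbox{and}\quad \rho_b=\{(x,\nu(1-x)):x\leq 1\}.$$
As $x$ goes from $-1$ to $1$, the height of $\rho_a$ minus the height of $\rho_b$ goes from $-2\nu$ to $2\mu$. These rays are disjoint by Lemma~\ref{le:rays}, hence $\mu\nu<0$. By symmetry, assume that $\mu>0$.

The point $(p,0)$ is below $\rho_a$. Since $\rho$ goes upwards from this point and never meets $\rho_a$, line $L$ has equation $y=\kappa(x-p)$ with $0<\kappa\leq\mu<1/3$. It follows that $a$ is above $L$, while $b$ and $c$ are below $L$. Thus, the part of $\Delta_i$ on or above $L$ is a triangle with corner $a$ whose opposite side lies on $L$. Since $\mu\geq\kappa$, moving along $\rho_a$ does not bring us closer to $L$. Hence, Condition~(1) or~(2) holds.
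\end{proof}

Attaching a path by one of its end-points to $s$ in $G_m$, or to $a_1$ in $N_m$, yields graphs with any number of vertices. Removing this path from a monotone drawing leaves a monotone drawing. Thus, Lemmas~\ref{le:staircase}--\ref{le:degree} give the following.

\begin{theorem} \label{th:lower}
For every sufficiently large $n$, there is a connected planar graph with $n$ vertices and treewidth two, and there is one with $n$ vertices and maximum degree five, such that every planar monotone grid drawing has $\Omega(n^3)$ area.
\end{theorem}

Observe that neither planarity nor monotonicity causes this bound by itself. Both graphs have planar drawings with quadratic area~\cite{fpp,schnyder}, and their spanning trees have monotone drawings with quadratic area~\cite{hh-trees}.

\section{Monotone Drawings on Grids of Any Shape} \label{se:upper}

This section is devoted to the matching upper bound.

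\begin{theorem} \label{th:upper}
Let $W,H\geq n$ be integers with $WH\geq 16n^3$. Every connected planar graph with $n$ vertices has a planar monotone drawing on the $W\times H$ grid.
\end{theorem}

We follow the plan of Hossain and Rahman~\cite{hr}: assign distinct directions to the edges of a suitable spanning tree, and elongate these edges until the other edges can be added. As in~\cite{kmss}, the tree is an orderly spanning tree. The directions come from Farey fractions, which were used for trees in~\cite{kssw}. The construction in~\cite{hr} moves both end-points of a non-tree edge to a common grid line, and for this it relies on integer slopes. We show that it is enough for the heights of the vertices to respect a certain order, which leaves us free to use any rational directions.

Let $T$ be a spanning tree of a plane graph, rooted at a vertex of the outer face, and consider its counter-clockwise preorder. Then, $T$ is {\em orderly} if the neighbors of each vertex $v$ form, in counter-clockwise order, the following four possibly empty blocks: the parent of $v$; vertices unrelated to $v$ that precede $v$; the children of $v$; and vertices unrelated to $v$ that follow $v$. Chiang, Lin, and Lu~\cite{cll} proved that every connected planar graph has a planar embedding with an orderly spanning tree. Fix such an embedding and such a tree $T$ for the given graph $G$.

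Walk around $T$, and let $\tin(v)<\tout(v)$ be the times at which the subtree of $v$ is entered and left; these times are the integers $1,\dots,2n$. The end-points of a non-tree edge $e=uv$ are unrelated. If $u$ precedes $v$, then we associate with $e$ the open interval $I_e=(\tout(u),\tin(v))$. Since $T$ is orderly, the walk meets $e$ at $u$ after all the children of $u$, and at $v$ before all the children of $v$. Non-tree edges are non-crossing chords of the unique face of $T$. Hence, {\em any two of the intervals $I_e$ are disjoint or nested}. We say that $e$ {\em covers} a vertex $w$ if $\tin(w)\in I_e$ or $\tout(w)\in I_e$. No edge covers its own end-points.

\begin{lemma} \label{le:order}
The vertices of $G$ can be ordered so that every vertex comes after its parent, and both end-points of every non-tree edge $e$ come after all the vertices covered by $e$.
\end{lemma}

\begin{proof}
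Start with the root, which is incident to no non-tree edge, and append one vertex at a time. Let $c_1,\dots,c_k$ be, in preorder, the unplaced vertices whose parents have been placed. The unplaced vertices are exactly those in the subtrees of $c_1,\dots,c_k$.

Say that $c_i$ is {\em blocked forwards} if an edge whose interval starts at $\tout(c_i)$ covers an unplaced vertex. In this case $i<k$, and the interval contains $\tin(c_{i+1})$. Say that $c_i$ is {\em blocked backwards} if an edge whose interval ends at $\tin(c_i)$ covers an unplaced vertex. In this case $i>1$, and the interval contains $\tout(c_{i-1})$. If $c_i$ is blocked forwards, then $c_{i+1}$ is not blocked backwards, as otherwise the two intervals would be neither disjoint nor nested.

Since $c_k$ is not blocked forwards, there is a smallest $i$ such that $c_i$ is not blocked forwards. This vertex is not blocked backwards either, hence it can be appended.
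\end{proof}

\begin{lemma} \label{le:planar}
Consider a fanned drawing of $T$ in which the heights of the vertices strictly increase along the order of Lemma~\ref{le:order}. Adding the non-tree edges yields a planar monotone drawing of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:fanned}, the drawing is monotone and no two tree edges cross. In order to deal with the other edges, we associate a curve with each time $2,\dots,2n-1$. Let $v$ be a vertex other than the root. Curve $\gamma_{\tin(v)}$ is the tree path from the root to $v$, followed by the upward half-line that extends its last edge. Curve $\gamma_{\tout(v)}$ is the same path, followed by the upward half-line whose tilt is the largest among the tilts of the edges whose upper end-point is in the subtree of $v$. Each curve has exactly one point at each height, from that of the root upwards.

If $\tau<\tau'$, then $\gamma_\tau$ is weakly to the left of $\gamma_{\tau'}$. It suffices to check this for consecutive times, which have one of four forms:
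\begin{itemize}
\item $\tin(v)$ and $\tout(v)$, for a leaf $v$;
\item $\tin(v)$ and $\tin(c)$, for the first child $c$ of $v$;
\item $\tout(c)$ and $\tout(v)$, for the last child $c$ of $v$; or
\item $\tout(c)$ and $\tin(c')$, for consecutive children $c$ and $c'$ of $v$.
\end{itemize}
In each case the two curves coincide up to $v$, and above $v$ no tilt of the first curve exceeds a tilt of the second one.

Let $e=uv$ be a non-tree edge, with $u$ before $v$ in preorder.

{\bf Claim 2.} Every interior point of $e$ is strictly to the right of $\gamma_{\tout(u)}$ and strictly to the left of $\gamma_{\tin(v)}$.

Let $z$ be the lowest common ancestor of $u$ and $v$. Above $z$, every tilt of $\gamma_{\tout(u)}$ is smaller than every tilt of $\gamma_{\tin(v)}$, so the first curve is strictly to the left of the second one. Each of the parents of $u$ and $v$ is either $z$ or a vertex covered by $e$; hence, it is lower than both $u$ and $v$. It follows that both curves are straight in the horizontal strip spanned by $e$. They cut a trapezoid out of this strip, and $e$ is one of its diagonals. This proves Claim~2.

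Consider a tree edge with upper end-point $w$. It lies on both $\gamma_{\tin(w)}$ and $\gamma_{\tout(w)}$. If $\tin(w)\leq\tout(u)$ or $\tout(w)\geq\tin(v)$, then it avoids the interior of $e$ by Claim~2. Otherwise, $e$ covers $w$, so the tree edge is entirely below $e$. Thus, the interior of $e$ is disjoint from $T$ and, in particular, contains no vertex.

Finally, consider a second non-tree edge $e'$. If $I_e$ and $I_{e'}$ are disjoint, then by Claim~2 one of the curves separates the interiors of $e$ and $e'$. Otherwise, assume that $I_{e'}\subset I_e$. Each end-point of $e'$ is an end-point of $e$ or is covered by $e$. If both are covered, then $e'$ is entirely below $e$. If not, then $e$ and $e'$ share an end-point. They share no other point, as neither has a vertex in its interior.
\end{proof}

It remains to choose the directions and the lengths of the tree edges. Assume that $H\leq W$, and let $h=\lfloor H/n\rfloor$ and $s=\lfloor W/(nh)\rfloor$. Both numbers are positive, hence $h\geq H/(2n)$ and $s\geq W/(2nh)$.

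The number of reduced fractions $p/q\in[0,s)$ with $1\leq q\leq h$ is $s\sum_{q\leq h}\varphi(q)$, where $\varphi$ is Euler's function. The reciprocals of the squares of the primes sum to less than $1/2$, so at least $h^2/2$ ordered pairs in $\{1,\dots,h\}^2$ are coprime. Thus, $\sum_{q\leq h}\varphi(q)\geq h^2/4$, and the number of fractions is at least
$$\frac{sh^2}{4}\geq\frac{Wh}{8n}\geq\frac{WH}{16n^2}\geq n.$$
Assign $n-1$ of them, in increasing order, to the non-root vertices in preorder.

Place the root at the origin, and process the other vertices in the order of Lemma~\ref{le:order}. A vertex with fraction $p/q$ is placed at the position of its parent plus $j\cdot(p,q)$, where $j$ is the smallest positive integer that makes it higher than all the vertices placed so far. Each step increases the height of the drawing by at most $h$. Hence, every vertex $(x,y)$ satisfies $0\leq y\leq nh\leq H$ and $0\leq x\leq sy\leq W$. The drawing of $T$ is fanned, so Lemma~\ref{le:planar} completes the proof of Theorem~\ref{th:upper}.

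Together with Theorem~\ref{th:lower} and Lemma~\ref{le:degree}, we obtain the following.

\begin{corollary} \label{cor:characterization}
There is a constant $c>0$ such that the following holds for every sufficiently large $n$. All the connected planar graphs with $n$ vertices have planar monotone drawings on the $W\times H$ grid if $W,H\geq n$ and $WH\geq 16n^3$, and only if $W,H\geq cn$ and $WH\geq cn^3$. In particular, the smallest sufficient square grid has side $\Theta(n^{3/2})$.
\end{corollary}

\section{Plane Graphs Requiring Exponential Area} \label{se:fixed}

The algorithm of Section~\ref{se:upper} chooses the embedding. Some choice is unavoidable, since there are plane graphs with no embedding-preserving monotone drawing~\cite{acdfp}. We show that the choice matters for the area even when such a drawing exists. An embedding is understood to include the outer face.

\begin{theorem} \label{th:fixed}
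For every odd $n\geq 5$, there is a plane cactus with $n$ vertices and maximum degree four that has an embedding-preserving planar monotone grid drawing, and such that every such drawing has area at least $2^{(n-9)/2}$.
\end{theorem}

\begin{proof}
Let $n=2m+1$. The graph has vertices $a_0,\dots,a_m$ and $b_1,\dots,b_m$, and it is the union of the cycles $(a_k,a_{k-1},b_k)$, for $1\leq k\leq m$. In the embedding, each cycle has its vertices in this clockwise order and bounds a triangle $\Delta_k$. Further, $\Delta_{k-1}$ lies in the interior of $\Delta_k$, except for their common corner $a_{k-1}$.

We first construct a drawing. Root at $a_m$ the spanning tree formed by the edges $a_ka_{k-1}$ and $a_{k-1}b_k$, with preorder $a_m,a_{m-1},b_m,a_{m-2},b_{m-1},\dots,a_0,b_1$. Assign increasing rational tilts to its edges in this order, and draw $\Delta_m,\dots,\Delta_1$ in turn. Each triangle is then oriented clockwise, and the direction assigned to $a_{k-1}a_{k-2}$ points from $a_{k-1}$ into the interior of $\Delta_k$. Hence, if the two tree edges of $\Delta_{k-1}$ have sufficiently small rational heights, then $\Delta_{k-1}$ lies in $\Delta_k$ as required. The drawing is monotone by Lemma~\ref{le:fanned}, and a scaling puts it on the grid.

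We now prove the lower bound. Every path from $a_m$ to $a_0$ visits $a_m,a_{m-1},\dots,a_0$ in this order. Thus, there is a linear function $f$ with $f(a_m)<\dots<f(a_0)$. For $k\geq 2$, triangle $\Delta_k$ contains $a_{k-2}$, hence $f(a_k)<f(a_{k-1})<f(b_k)$.

Fix $k$ with $2\leq k\leq m-2$. Shift and scale $f$ so that $f(a_{k+1})=0$ and $f(b_{k+1})=1$, and let $\mu=f(a_k)\in(0,1)$. Triangle $\Delta_k$ lies in the part of $\Delta_{k+1}$ where $f\geq\mu$, hence
$$|\Delta_k|\leq(1-\mu)|\Delta_{k+1}|.$$
The half-line from $a_{k+1}$ through $a_k$ leaves $\Delta_{k+2}$ at a point $q$ of the side $a_{k+2}b_{k+2}$. Since all the triangles are oriented clockwise, both $a_{k+2}$ and $b_{k+1}$ are to the right of this half-line. Hence, $b_{k+1}$ lies in the triangle $(a_{k+2},a_{k+1},q)$. We have $f\leq 0$ at the first two of these corners, so $f(q)\geq 1$. The triangle $(a_{k+1},q,b_{k+1})$ lies in $\Delta_{k+2}$ and has area $|\Delta_{k+1}|f(q)/\mu$. Therefore,
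$$|\Delta_{k+2}|\geq\frac{|\Delta_{k+1}|}{\mu}\geq\frac{|\Delta_k|}{\mu(1-\mu)}\geq 4|\Delta_k|.$$
Since $|\Delta_2|\geq 1/2$, we get $|\Delta_m|\geq\frac12\cdot 4^{\lfloor (m-2)/2\rfloor}\geq 2^{m-4}=2^{(n-9)/2}$.
\end{proof}

\section{Conclusions}

We proved that the worst-case area of planar monotone grid drawings of connected planar graphs is $\Theta(n^3)$, and that this area can be achieved with any proportions in which both sides are at least $n$. We also proved that a prescribed embedding can raise the area to $2^{\Omega(n)}$.

Our cubic lower bounds depend on pendant vertices, whereas quadratic area is enough for triconnected planar graphs~\cite{hh-tri}. We were not able to decide the intermediate case:

\begin{problem}
Does every biconnected planar graph with $n$ vertices have a planar monotone grid drawing with $o(n^3)$ area? Is $O(n^2)$ area enough?
\end{problem}

The proof of Theorem~\ref{th:fixed} uses cut vertices to force a path that keeps turning in one direction. Biconnected plane graphs always have embedding-preserving planar monotone drawings~\cite{adkmrsw}, but our argument does not apply to them.

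\begin{problem}
Does every biconnected plane graph have an embedding-preserving planar monotone grid drawing with polynomial area?
\end{problem}

\end{document}
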